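\documentclass[reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\Umin}{\mathcal U_{\min}}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Tingley's problem for Schatten classes: a short proof]
{A Short Solution of Tingley's Problem for Schatten $p$-Classes, $0<p\ne2<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Zhu that every
surjective isometry between the unit spheres of two Schatten $p$-classes,
$0<p\ne2<\infty$, extends to a complex linear or conjugate linear isometry.
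The proof needs no Wigner-type theorem, no majorization argument and no
induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $S(X)$ for the unit sphere of a normed or quasi-normed space $X$. The
following question originates in Tingley's 1987 paper \cite{Tingley}.

\begin{problem}
Is every surjective isometry $V_0:S(X)\to S(Y)$ between the unit spheres of two
normed spaces the restriction of a real linear isometry of $X$ onto $Y$?
\end{problem}

For a long time the question was studied one class of spaces at a time (see the
survey \cite{Peralta}). A recent preprint \cite{OpenAI} announces a positive
answer for all real Banach spaces, by an argument based on convexity estimates
and Darbo's fixed point theorem. That statement does not cover quasi-normed
spaces, for which the question also makes sense; see \cite{Tan} for commutative
$L_p$-spaces with $p<1$.

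\subsection{Tingley's problem for Schatten classes}
The trace class $C_1(H)$ was treated by Fern\'andez-Polo, Garc\'es, Peralta and
Villanueva \cite{FGPV}, and the classes $C_p(H)$, $1<p\ne2<\infty$, by
Fern\'andez-Polo, Jord\'a and Peralta \cite{FJP}. Huang and Zhu
\cite[Theorem 1.1]{HZ} then obtained the full range of exponents.

\begin{theorem}\label{main}
Suppose that $0<p\ne2<\infty$ and that $H_1,H_2$ are complex Hilbert spaces.
Every surjective isometry $V_0:S(C_p(H_1))\to S(C_p(H_2))$ is the restriction of
a complex linear or conjugate linear isometry of $C_p(H_1)$ onto $C_p(H_2)$.
\end{theorem}

The same authors later solved the problem for Haagerup $L_p$-spaces,
$1<p\ne2<\infty$ \cite{HZ2}. Their argument is direct for infinite-dimensional
algebras, but it invokes Theorem \ref{main} for matrix algebras.

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. We
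keep the plan of \cite{FJP,HZ}, which is to understand $V_0$ first on the set
$\Umin(H_1)$ of rank-one partial isometries. The opening step is also the known
one: $V_0$ preserves orthogonality and hence maps $\Umin(H_1)$ onto
$\Umin(H_2)$ (Lemma \ref{orth} and Proposition \ref{minimal}). The
simplification lies in the two remaining steps.

The first is the construction of the extension. In \cite{FJP,HZ}, one shows
that $V_0$ preserves $\Tr(e^*f)$, up to conjugation, and applies Moln\'ar's
Wigner-type theorem \cite{Molnar}. We observe that, for rank-one partial
isometries,
\begin{equation}\label{intro1}
\|e\pm f\|_p=\|e'\pm f'\|_p
\quad\Longrightarrow\quad
\Re\Tr(e^*f)=\Re\Tr((e')^*f')
\end{equation}
(Lemma \ref{inner}), and that this real part is all one needs. It is a real
inner product, so $V_0|_{\Umin(H_1)}$ extends to a real linear map on the
finite-rank operators. This map respects singular value decompositions, so it
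is isometric for $\|\cdot\|_p$. Its explicit form, which Moln\'ar's theorem
provides, is never needed.

The second is the proof that the extension agrees with $V_0$. It rests on the
implication
\begin{equation}\label{intro2}
\|x-e\|_p=\|y-e\|_p\ \text{ for all }e\in\Umin(H)
\quad\Longrightarrow\quad x=y,
\end{equation}
where $x,y\in S(C_p(H))$ and $x$ has finite rank (Proposition \ref{identity}).
In \cite{HZ}, this takes four results (3.5--3.8 there), which use eigenvalue
interlacing, induction on the dimension and a logarithmic submajorization
inequality. We replace them by one differentiation. The singular pairs of $x$
give critical points of $e\mapsto\|x-e\|_p^p$, and the same critical point
equation for $y$ forces $y$ to be diagonal in the singular bases of $x$. For
$p=1$, a short trace computation is used instead.

No result from the papers mentioned above is assumed. We use only the classical
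facts listed in Section \ref{s:prelim}; the known metric description of
orthogonality is proved in Appendix \ref{s:app}.

\section{Preliminaries}\label{s:prelim}

This section fixes the notation and states the facts that we take for granted;
see \cite{McCarthy,Simon,FK}. Throughout, $0<p\ne2<\infty$. Hilbert spaces are
complex and nonzero, and need not be separable. We write $\mathbb T$ for the
unit circle.

The class $C_p(H)$ consists of the compact operators $x$ on $H$ for which
$\|x\|_p^p=\Tr|x|^p$ is finite. For $\eta,\xi\in H$, put
$\eta\otimes\xi=\langle\,\cdot\,,\xi\rangle\eta$, and let
\[
\Umin(H)=\{\eta\otimes\xi:\ \|\eta\|=\|\xi\|=1\}\subset S(C_p(H)).
\]
This set is connected, being a continuous image of $S(H)\times S(H)$.

Two operators are \emph{orthogonal}, written $x\perp y$, when $x^*y=xy^*=0$.
This means that $x,y$ have orthogonal ranges and so do $x^*,y^*$, and it implies
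$\|x\pm y\|_p^p=\|x\|_p^p+\|y\|_p^p$. For unit vectors $\eta,\xi$,
\begin{equation}\label{perp}
x\perp\eta\otimes\xi\quad\Longleftrightarrow\quad x\xi=0\ \text{ and }\ x^*\eta=0 .
\end{equation}

We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item Each $x\in C_p(H)$ has a singular value decomposition $x=\sum_j s_je_j$,
with $s_j>0$ and pairwise orthogonal $e_j\in\Umin(H)$, and
$\|x\|_p^p=\|x^*\|_p^p=\sum_js_j^p$.
\item $C_p(H)$ is complete for the metric $\|x-y\|_p^{\min(p,1)}$, and the
space $\cF(H)$ of finite-rank operators is dense in it.
\item $C_p(H)$ is strictly convex when $p>1$.
\item H\"older's inequality $\|AB^*\|_p\le\|A\|_{2p}\|B\|_{2p}$ holds for every
$p>0$ and all compact operators $A,B$ from one Hilbert space to another.
\end{enumerate}

\section{Proof of the main result}

In this section, $V_0:S(C_p(H_1))\to S(C_p(H_2))$ is a surjective isometry.

The first lemma is due to \cite[Lemma 2.2]{FGPV} for $p=1$,
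\cite[Lemma 2.3]{FJP} for $p>1$ and \cite[Lemma 3.1]{HZ} for $p<1$. For $p=1$
we include the usual proof of a lemma of Fang and Wang
\cite[Corollary 2.2]{FW}, which is quoted in \cite{FGPV}.

\begin{lemma}\label{orth}
Two elements $x,y\in S(C_p(H_1))$ are orthogonal if and only if $V_0(x)$ and
$V_0(y)$ are.
\end{lemma}

\begin{proof}
Since $V_0^{-1}$ is also an isometry, one implication suffices. Let $x\perp y$.
Then $\|V_0(x)-V_0(y)\|_p^p=2$. By Lemma \ref{clarkson}, this finishes the
proof if $p<1$, and for $p\ge1$ it remains to show that
$\|V_0(x)+V_0(y)\|_p^p=2$.

If $p>1$, strict convexity shows that two points of a unit sphere are at
distance $2$ only when they are antipodal. Hence $V_0(-y)=-V_0(y)$, and
$\|V_0(x)+V_0(y)\|_p^p=\|x+y\|_p^p=2$.

If $p=1$, then $z_t=(1-t)x+ty$ has norm one for $0<t<1$. With
$w_t=V_0^{-1}(-V_0(z_t))$, we have
\[
2=\|z_t-w_t\|_1\le(1-t)\|x-w_t\|_1+t\|y-w_t\|_1 .
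\]
Both norms on the right are at most $2$, so
$2=\|y-w_t\|_1=\|V_0(y)+V_0(z_t)\|_1$. Now let $t\to0$.
\end{proof}

The next statement and its method of proof are also known; see \cite{FGPV},
\cite[Propositions 2.4 and 2.7]{FJP} and \cite[Proposition 3.2]{HZ}.

\begin{proposition}\label{minimal}
The map $V_0$ sends $\Umin(H_1)$ onto $\Umin(H_2)$, and there is
$\sigma\in\{1,-1\}$ such that
\[
V_0(-e)=-V_0(e),\qquad V_0(ie)=\sigma iV_0(e),\qquad e\in\Umin(H_1).
\]
\end{proposition}

\begin{proof}
For a subset $A$ of a unit sphere, let $A^\perp$ be the set of points of that
sphere which are orthogonal to every element of $A$. If $x$ has rank one, then
$\{x\}^{\perp\perp}=\mathbb Tx$ by \eqref{perp}, and this set contains no
orthogonal pair. Otherwise $\{x\}^{\perp\perp}$ contains the orthogonal pair
$e_1,e_2$ from the singular value decomposition of $x$. Lemma \ref{orth} gives
$V_0(\{x\}^{\perp\perp})=\{V_0(x)\}^{\perp\perp}$. Therefore
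$V_0(\Umin(H_1))=\Umin(H_2)$, and $V_0(\mathbb Te)=\mathbb TV_0(e)$ for
$e\in\Umin(H_1)$.

The points $V_0(-e)$ and $V_0(ie)$ of the circle $\mathbb TV_0(e)$ lie at
distances $2$ and $\sqrt2$ from $V_0(e)$. Thus $V_0(-e)=-V_0(e)$ and
$V_0(ie)=\pm iV_0(e)$. The two signs split the connected set $\Umin(H_1)$ into
disjoint closed subsets, so only one sign occurs.
\end{proof}

We now prove \eqref{intro1}. The function $\Phi$ below and the computation by
trace and determinant come from \cite[Lemmas 3.3 and 3.4]{HZ}, where
$\Tr(e^*f)$ is recovered from the distances $\|\lambda e-f\|_p$,
$\lambda\in\mathbb T$. For the real part, it is enough to compare two of them.

\begin{lemma}\label{inner}
Let $e,f\in\Umin(H_1)$ and $e',f'\in\Umin(H_2)$. If
$\|e\pm f\|_p=\|e'\pm f'\|_p$ for both signs, then
$\Re\Tr(e^*f)=\Re\Tr((e')^*f')$.
\end{lemma}

\begin{proof}
Put $q=p/2$ and
\[
\Phi(m,d)=\bigl(m+\sqrt{m^2-d^2}\bigr)^q+\bigl(m-\sqrt{m^2-d^2}\bigr)^q,
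\qquad 0\le d\le m .
\]
This function is strictly increasing in $m$, because $\Phi(m,0)=(2m)^q$ and
$\Phi(d\cosh u,d)=2d^q\cosh(qu)$. By the concavity or convexity of $t^q$, it is
increasing in $d$ if $p<2$ and decreasing in $d$ if $p>2$.

Choose suitable orthonormal bases in the domain and in the range. Up to zero
rows and columns, we then have $e=\operatorname{diag}(1,0)$ and
$f=(f_{jk})_{j,k=1}^2$ with $\det f=0$. Setting $r=\Re\Tr(e^*f)$ and
$d=|f_{22}|$, we get
\[
\Tr|e\pm f|^2=2(1\pm r),\qquad |\det(e\pm f)|=d .
\]
So the two eigenvalues of $|e\pm f|^2$ have arithmetic mean $1\pm r$ and
geometric mean $d$. Hence $d\le1\pm r$ and $\|e\pm f\|_p^p=\Phi(1\pm r,d)$.

Define $r',d'$ in the same way; by symmetry, assume that $d\le d'$. If $p<2$,
then
\[
\Phi(1\pm r,d)=\Phi(1\pm r',d')\ge\Phi(1\pm r',d),
\]
so $1\pm r\ge1\pm r'$ for both signs. If $p>2$, the inequalities are reversed.
In either case $r=r'$.
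\end{proof}

Next we prove \eqref{intro2}. For matrices, this is
\cite[Proposition 2.10]{FJP} when $p>1$ and \cite[Proposition 3.8]{HZ} in
general; both go back to a lemma of Nagy \cite{Nagy}. Our argument is modelled
on the classical description of singular pairs as critical points of the
Euclidean distance to the rank-one matrices (see \cite{OP}). For $p<1$, Zhang
and Liu \cite{ZL} use the reduction in Step 1 and formula \eqref{derivative} to
recover $\pm x$ from the numbers $\max_\pm\|x\pm te\|_p$, $t\in\mathbb R$, by
expanding at $t=0$. On the sphere only $|t|=1$ is available, and we
differentiate with respect to $e$ instead.

\begin{proposition}\label{identity}
Let $x,y\in S(C_p(H))$, where $x$ has finite rank. If
\begin{equation}\label{same}
\|x-e\|_p=\|y-e\|_p,\qquad e\in\Umin(H),
\end{equation}
then $x=y$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We reduce to invertible matrices.

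By Lemma \ref{clarkson} and \eqref{same}, applied to $\pm e$, the operators $x$
and $y$ are orthogonal to the same elements of $\Umin(H)$. As $x$ has finite
rank, $\ker x$ and $\ker x^*$ are both zero or both nonzero. So \eqref{perp}
gives $\ker x\subset\ker y$ and $\ker x^*\subset\ker y^*$. In particular, $y$
has finite rank, and by symmetry both inclusions are equalities.

Thus $x$ and $y$ vanish on $\ker x$ and map $(\ker x)^\perp$ bijectively onto
$(\ker x^*)^\perp$. Taking the singular vectors of $x$ as bases of these two
spaces, we may assume that $H=\mathbb C^n$, that $y$ is invertible, and that
\[
x=\operatorname{diag}(s_1,\dots,s_n),\qquad s_j>0 .
\]
If $n=1$, take $e=x$ in \eqref{same}. So let $n\ge2$, in which case every
$s_j<1$. Let $\xi_1,\dots,\xi_n$ be the standard basis, and put
$e_j=\xi_j\otimes\xi_j$.

\textbf{Step 2.} We treat the case $p\ne1$.

The function $a\mapsto\|a\|_p^p=\Tr(a^*a)^{p/2}$ is smooth on the invertible
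matrices, and
\begin{equation}\label{derivative}
\frac{d}{dt}\Big|_{t=0}\|a+tb\|_p^p
=\frac p2\Tr\bigl(|a|^{p-2}(a^*b+b^*a)\bigr)
=p\Re\Tr\bigl(J(a)^*b\bigr),
\end{equation}
where $J(a)=a|a|^{p-2}$.

Fix $j$ and write $\xi=\xi_j$. The function $t\mapsto\det(y+te_j)$ is affine
and nonzero at $0$, so $z=y+\varepsilon e_j$ is invertible for some
$\varepsilon\in\{1,-1\}$. The real diagonal matrix $x+\varepsilon e_j$ is
invertible as well, since $0<s_j<1$.

Let $\zeta\in\mathbb C^n$ satisfy $\Re\langle\xi,\zeta\rangle=0$. The curve of
unit vectors $\xi(t)=(\xi+t\zeta)/\|\xi+t\zeta\|$ has velocity $\zeta$ at
$t=0$, and \eqref{same} gives
\[
\|y+\varepsilon\,\xi(t)\otimes\xi\|_p^p=\|x+\varepsilon\,\xi(t)\otimes\xi\|_p^p .
\]
Differentiating at $t=0$ by \eqref{derivative}, we obtain
\[
\Re\langle J(z)\xi,\zeta\rangle
=\Re\langle J(x+\varepsilon e_j)\xi,\zeta\rangle=0,
\]
because $J(x+\varepsilon e_j)$ is real and diagonal. This holds for every such
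$\zeta$, so $J(z)\xi\in\mathbb R\xi$. Using $\xi\otimes\xi(t)$ in place of
$\xi(t)\otimes\xi$, we find in the same way that $J(z)^*\xi\in\mathbb R\xi$.

Hence $\xi$ is an eigenvector of $J(z)^*J(z)=|z|^{2p-2}$. Since $p\ne1$, it is
an eigenvector of $|z|$, and so $z\xi=J(z)|z|^{2-p}\xi\in\mathbb R\xi$. Thus
$y\xi_j\in\mathbb R\xi_j$ for every $j$, that is,
$y=\operatorname{diag}(t_1,\dots,t_n)$ with $t_j\in[-1,1]$. By \eqref{same},
\[
(1+t_j)^p-(1-t_j)^p=\|y+e_j\|_p^p-\|y-e_j\|_p^p=(1+s_j)^p-(1-s_j)^p .
\]
The left side is strictly increasing in $t_j\in[-1,1]$. Therefore $t_j=s_j$,
and $y=x$.

\textbf{Step 3.} We treat the case $p=1$.

By the singular value decomposition, every matrix $a$ satisfies
$|\Tr a|\le\|a\|_1$, and $\Tr a=\|a\|_1$ only if $a\ge0$. Fix $j$ and choose a
unitary $w$ with $w(y+e_j)=|y+e_j|$. Then
\[
\Tr(wy)+\langle w\xi_j,\xi_j\rangle=\|y+e_j\|_1=\|x+e_j\|_1=2 .
\]
Both summands must equal $1$, so $wy=|y|$ and $w\xi_j=\xi_j$. Since
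$w=|y|y^{-1}$ does not depend on $j$, we conclude that $w=I$ and $y\ge0$.

Now $y-e_j$ is self-adjoint, with trace $0$ and trace norm
$\|x-e_j\|_1=2(1-s_j)$. Its negative eigenvalues therefore add up to $s_j-1$,
and so
\[
b_j:=y-e_j+(1-s_j)I\ge0 .
\]
We have $b_j\xi_j=y\xi_j-s_j\xi_j$, whence
$\sum_j\langle b_j\xi_j,\xi_j\rangle=\Tr y-\Tr x=0$. By positivity,
$b_j\xi_j=0$ for every $j$. This says that $y=x$.
\end{proof}

It remains to construct the extension.

\begin{proof}[Proof of Theorem \ref{main}]
Let $e,f\in\Umin(H_1)$. By Proposition \ref{minimal}, their images lie in
$\Umin(H_2)$ and satisfy $\|V_0(e)\pm V_0(f)\|_p=\|e\pm f\|_p$. Lemma
\ref{inner} gives $\Re\Tr(V_0(e)^*V_0(f))=\Re\Tr(e^*f)$. Expanding the squares,
we see that
\[
\Bigl\|\sum_jt_jV_0(e_j)\Bigr\|_2^2=\Bigl\|\sum_jt_je_j\Bigr\|_2^2
\]
for all finite families of $t_j\in\mathbb R$ and $e_j\in\Umin(H_1)$. Hence
\[
T\Bigl(\sum_jt_je_j\Bigr)=\sum_jt_jV_0(e_j)
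\]
is a well-defined real linear map of $\cF(H_1)$ onto $\cF(H_2)$. By Proposition
\ref{minimal}, $T(ix)=\sigma iT(x)$, so $T$ is complex linear or conjugate
linear.

If $x=\sum_js_je_j\in\cF(H_1)$ is a singular value decomposition, then the
$V_0(e_j)$ are pairwise orthogonal by Lemma \ref{orth}. Thus
$\|T(x)\|_p^p=\sum_js_j^p=\|x\|_p^p$. By density and completeness, $T$ extends
to a complex linear or conjugate linear isometry of $C_p(H_1)$ onto $C_p(H_2)$.

Finally, let $x\in S(C_p(H_1))$ have finite rank, and put $y=T^{-1}(V_0(x))$.
For every $e\in\Umin(H_1)$,
\[
\|y-e\|_p=\|V_0(x)-V_0(e)\|_p=\|x-e\|_p .
\]
Proposition \ref{identity} gives $y=x$, that is, $V_0(x)=T(x)$. Such $x$ are
dense in the sphere, so $T$ extends $V_0$.
\end{proof}

\appendix
\section{Orthogonality in Schatten classes}\label{s:app}

The first assertion below is the equality case of the Clarkson--McCarthy
inequality \cite[Theorem 2.7]{McCarthy}, \cite[Theorem A.1]{RX}. The second is
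the equality case of the $p$-triangle inequality
\cite[Theorem 2.8]{McCarthy}, \cite[Lemma A.1]{HZ}. We derive both, by standard
arguments, from the trace inequality \eqref{subadd} of McCarthy and Rotfel'd.

\begin{lemma}\label{clarkson}
Let $0<p\ne2<\infty$ and $x,y\in S(C_p(H))$. Then $x\perp y$ if and only if
$\|x+y\|_p^p=\|x-y\|_p^p=2$. If $p<1$, the single equality $\|x-y\|_p^p=2$
already implies $x\perp y$.
\end{lemma}

\begin{proof}
We noted in Section \ref{s:prelim} that orthogonality implies both equalities.

\textbf{Step 1.} We prove two inequalities for positive operators.

Let $0<q<1$, let $c\ge0$, and let $(\delta_j)$ be an orthonormal basis. Jensen's
inequality for the spectral measure of $c$ gives
$\langle c^q\delta_j,\delta_j\rangle\le\langle c\delta_j,\delta_j\rangle^q$,
with equality only if $\delta_j$ is an eigenvector of $c$. Hence
\begin{equation}\label{jensen}
\Tr c^q\le\sum_j\langle c\delta_j,\delta_j\rangle^q ,
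\end{equation}
and if the two sides are finite and equal, then $c$ is diagonal in this basis.

For positive $a,b\in C_q(H)$, consider the row
$R=(a^{1/2},\ b^{1/2}):H\oplus H\to H$. The operators
\[
RR^*=a+b\qquad\text{and}\qquad
R^*R=\begin{pmatrix}a&a^{1/2}b^{1/2}\\ b^{1/2}a^{1/2}&b\end{pmatrix}
\]
have the same nonzero eigenvalues, with multiplicities. Apply \eqref{jensen} to
$R^*R$, in the basis formed by an eigenbasis of $a$ and an eigenbasis of $b$.
This yields
\begin{equation}\label{subadd}
\Tr(a+b)^q\le\Tr a^q+\Tr b^q,
\quad\text{with equality only if }a^{1/2}b^{1/2}=0 .
\end{equation}
For $q>1$, the same proof gives \eqref{jensen} and \eqref{subadd} with the
inequalities reversed and the same equality conditions.

\textbf{Step 2.} Suppose that $\|x\pm y\|_p^p=2$.

Put $q=p/2$ and $c_\pm=|x\pm y|^2$. Let $(\delta_j)$ be an eigenbasis of
$c=\frac12(c_++c_-)=|x|^2+|y|^2$. If $q<1$, then \eqref{jensen}, the concavity
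of $t^q$ and \eqref{subadd} give
\[
2=\frac{\Tr c_+^q+\Tr c_-^q}2
\le\sum_j\frac{\langle c_+\delta_j,\delta_j\rangle^q
+\langle c_-\delta_j,\delta_j\rangle^q}2
\le\Tr c^q\le\|x\|_p^p+\|y\|_p^p=2 .
\]
If $q>1$, all three inequalities are reversed. In both cases equality holds in
\eqref{subadd}, so $|x||y|=0$. With the polar decompositions $x=u|x|$ and
$y=v|y|$, we get $xy^*=u|x||y|v^*=0$. The same argument for $x^*,y^*$ gives
$x^*y=0$.

\textbf{Step 3.} Suppose that $p<1$ and $\|x-y\|_p^p=2$.

Using the polar decompositions again, write $x-y=AB^*$ with the rows
\[
A=(u|x|^{1/2},\ -v|y|^{1/2}),\qquad B=(|x|^{1/2},\ |y|^{1/2}).
\]
Then $AA^*=|x^*|+|y^*|$ and $BB^*=|x|+|y|$, so H\"older's inequality gives
\[
4=\|x-y\|_p^{2p}\le\Tr\bigl(|x^*|+|y^*|\bigr)^p\cdot\Tr\bigl(|x|+|y|\bigr)^p .
\]
By \eqref{subadd} with $q=p$, each factor is at most $2$. So both equal $2$, and
the equality condition gives $|x||y|=|x^*||y^*|=0$. As in Step 2, $x\perp y$.
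\end{proof}

\begin{thebibliography}{99}

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of
$\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{FW} X. N. Fang and J. H. Wang, \emph{Extension of isometries between
the unit spheres of normed space $E$ and $C(\Omega)$}, Acta Math. Sin. (Engl.
Ser.) \textbf{22} (2006), 1819--1824.

\bibitem{FGPV} F. J. Fern\'andez-Polo, J. J. Garc\'es, A. M. Peralta and
I. Villanueva, \emph{Tingley's problem for spaces of trace class operators},
Linear Algebra Appl. \textbf{529} (2017), 294--323.

\bibitem{FJP} F. J. Fern\'andez-Polo, E. Jord\'a and A. M. Peralta,
\emph{Tingley's problem for $p$-Schatten von Neumann classes}, J. Spectr. Theory
\textbf{10} (2020), 809--841.

\bibitem{HZ} J. Huang and Y. Zhu, \emph{Tingley's problem for Schatten
$p$-classes, $0<p\ne2<\infty$}, arXiv:2607.11244.

\bibitem{HZ2} J. Huang and Y. Zhu, \emph{Tingley's problem for Haagerup
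noncommutative $L_p$-spaces, $1<p\ne2<\infty$}, arXiv:2608.30131.

\bibitem{McCarthy} C. A. McCarthy, \emph{$c_p$}, Israel J. Math. \textbf{5}
(1967), 249--271.

\bibitem{Molnar} L. Moln\'ar, \emph{On certain automorphisms of sets of partial
isometries}, Arch. Math. (Basel) \textbf{78} (2002), 43--50.

\bibitem{Nagy} G. Nagy, \emph{Isometries on positive operators of unit norm},
Publ. Math. Debrecen \textbf{82} (2013), 183--192.

\bibitem{OpenAI} OpenAI, \emph{A positive solution to Tingley's problem},
preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{OP} G. Ottaviani and R. Paoletti, \emph{A geometric perspective on the
singular value decomposition}, arXiv:1503.07054.

\bibitem{Peralta} A. M. Peralta, \emph{A survey on Tingley's problem for
operator algebras}, Acta Sci. Math. (Szeged) \textbf{84} (2018), 81--123.

\bibitem{RX} Y. Raynaud and Q. Xu, \emph{On subspaces of non-commutative
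$L_p$-spaces}, J. Funct. Anal. \textbf{203} (2003), 149--196.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Tan} D. Tan, \emph{On extension of isometries on the unit spheres of
$L^p$-spaces for $0<p\le1$}, Nonlinear Anal. \textbf{74} (2011), 6981--6987.

\bibitem{Tingley} D. Tingley, \emph{Isometries of the unit sphere}, Geom.
Dedicata \textbf{22} (1987), 371--378.

\bibitem{ZL} W. Zhang and Q. Liu, \emph{On surjective max-phase isometries of
Schatten $p$-classes $(0<p<1)$}, arXiv:2610.13271.

\end{thebibliography}

\end{document}
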